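\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\meas}{meas}

\begin{document}
\title[Sharp thresholds for the number variance]{Sharp thresholds for the number variance of dilated integer sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(x_n)_{n=1}^\infty$ be an increasing sequence of integers whose first $N$ terms have additive energy $\mathcal O(N^{2+\eta})$, where $0<\eta<1$. We show that for almost all $\alpha$ the number variance of $(\alpha x_n)_{n=1}^N$ modulo 1 is Poissonian for all interval lengths $S\le N^{-\eta}\exp(-c(\log\log N)^2)$, provided that
\[
c>c_*=\min_{\theta>0}\frac{e^\theta-1}{\theta^2}=1.5441\ldots,
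\]
and that this is false in general for every $c<c_*$. This settles a conjecture of Aistleitner and Yesha in a sharp form. For lacunary sequences we prove Poissonian behavior whenever $S=o(1/(\log\log N\log\log\log N))$. This range is optimal for geometric progressions, and it is smaller than the range for independent random points.
\end{abstract}

\maketitle

\section{Introduction}

Let $(x_n)_{n=1}^\infty$ be a strictly increasing sequence of positive integers. This paper determines how long an interval can be before the fluctuations of $(\alpha x_n)_{n=1}^\infty$ modulo 1, for typical $\alpha$, cease to look random. For $0<S\le1$ write $S_N(S,y)$ for the number of $n\le N$ such that $\alpha x_n$ lies in $[y-S/2,y+S/2)$ modulo 1. The \emph{number variance} is
\[
V(N,S,\alpha)=\int_0^1\big(S_N(S,y)-NS\big)^2\,dy .
\]
For independent uniformly distributed points its mean is $NS(1-S)$. Accordingly, the number variance is called \emph{Poissonian} in a range of $S$ if
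\begin{equation}\label{poisson}
V(N,S,\alpha)=NS+o(NS)\qquad\text{as }N\to\infty,
\end{equation}
uniformly in that range.

For $S\asymp1/N$ this is a statement about pair correlation. Here the metric theory begins with Rudnick and Sarnak \cite{rs}, and it is governed by the additive energy
\[
E_N=\#\big\{(n_1,n_2,n_3,n_4)\in\{1,\dots,N\}^4:\ x_{n_1}-x_{n_2}=x_{n_3}-x_{n_4}\big\};
\]
see \cite{all,bw}. Longer intervals were studied by Li and Yesha \cite{ly}. Aistleitner and Yesha \cite{ay} then proved that $E_N\ll N^{2+\eta}$ implies \eqref{poisson} for almost all $\alpha$ in the range $S\le N^{-\eta-\ve}$, and conjectured that the exponent $\eta$ cannot be lowered. Our first two theorems confirm this conjecture and identify the factor which should replace $N^{-\ve}$. Put
\begin{equation}\label{cstar}
c_*=\min_{\theta>0}\frac{e^\theta-1}{\theta^2}=1.5441\ldots
\end{equation}

\begin{thm}\label{thm:upper}
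Let $(x_n)_{n=1}^\infty$ be any strictly increasing sequence of positive integers, and let $c>c_*$. Then for almost all $\alpha\in[0,1]$ the asymptotics \eqref{poisson} holds uniformly in the range
\[
0<S\le\frac{N^2}{E_{2N}}\exp\big(-c(\log\log N)^2\big).
\]
In particular, if $E_N\ll N^{2+\eta}$, then it holds uniformly for $0<S\le N^{-\eta}\exp(-c(\log\log N)^2)$.
\end{thm}

\begin{thm}\label{thm:lower}
Let $0<\eta<1$ and $0<c<c_*$. There is a strictly increasing sequence of positive integers with $E_N\ll N^{2+\eta}$ such that for almost all $\alpha\in[0,1]$
\[
\limsup_{N\to\infty}\ \sup_{0<S\le N^{-\eta}\exp(-c(\log\log N)^2)}\frac{V(N,S,\alpha)}{NS}=\infty .
\]
\end{thm}

Note that the critical constant does not depend on $\eta$. The situation also differs from that of pair correlation. By a theorem of Bloom and Walker \cite{bw}, an energy bound $N^3/(\log N)^C$ with large $C$ suffices at the scale $S\asymp1/N$. Theorem \ref{thm:lower} shows that at the intermediate scales no power of $\log N$ is enough.

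The argument of \cite{ay} estimates the variance of $V$ with respect to $\alpha$ by a GCD sum. The optimal general bounds for these sums \cite{bs,dlbt} lose a factor $\exp((\log N)^{1/2+o(1)})$, which is far too much for Theorem \ref{thm:upper}. We use instead that $V$ is an average of the \emph{non-negative} quantities $|\sum_{n\le N}e^{2\pi ij\alpha x_n}|^2$ over multipliers $j$ of size up to about $1/S$. Multipliers with an unusual factorization can therefore be discarded by a first moment estimate, much as in the multiplication table problem \cite{ford}. For the remaining ones, an entropy inequality shows that a prime factor $p$ of $j$ costs only a factor of about $\log N/\log p$ in the second moment.

This gives the following informal explanation of \eqref{cstar}. Parametrize the primes by $\log p=(\log N)^{1-y}$, and suppose that $j$ has $\lambda(y)$ times the usual number of prime factors near $y$. The total cost is then $\exp((\log\log N)^2\int_0^1y\lambda(y)\,dy)$. Such $j$ have density $(\log N)^{-\int_0^1(\lambda\log\lambda-\lambda+1)\,dy}$, and the Borel--Cantelli lemma allows us to discard them if this is below $1/\log N$. The maximum of $\int_0^1y\lambda(y)\,dy$ over the profiles which cannot be discarded is $c_*$.\\

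For rapidly increasing sequences much longer intervals are admissible. Aistleitner, H\"ormann and Manskova \cite{ahm} found that for independent random points the almost sure threshold for \eqref{poisson} is $S=o(1/\log\log N)$. It was asked in \cite{ay} how lacunary sequences compare with the random case; the method of that paper reaches $S\le(\log N)^{-\kappa}$ for some $\kappa>0$. We determine the optimal range for the class of lacunary sequences, and it is not the random one.

\begin{thm}\label{thm:lac}
\textup{(a)} Suppose that $x_{n+1}/x_n\ge q>1$ for all $n$, and let $\ve_N\to0$. Then for almost all $\alpha\in[0,1]$ the asymptotics \eqref{poisson} holds uniformly in the range
\[
0<S\le\frac{\ve_N}{\log\log N\,\log\log\log N}.
\]
\textup{(b)} Let $x_n=g^n$ for an integer $g\ge2$, let $\gamma>0$, and let $S=\gamma/(\log\log N\log\log\log N)$. Then for almost all $\alpha\in[0,1]$
\[
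\limsup_{N\to\infty}\frac{V(N,S,\alpha)}{NS}\ge1+\frac{2\gamma}{\log g}.
\]
\end{thm}

Our results concern classes of sequences, and only second order statistics. We do not claim that Theorem \ref{thm:upper} is optimal for $\eta=0$. For polynomial sequences the range obtained in \cite{ay} is larger than ours, and we make no progress on the conjecture of \cite{rs} about their gap distribution.\\

The paper is organized as follows. Section \ref{sec:prep} reduces the problem to mean values of exponential sums. Section \ref{sec:div} contains the entropy inequality and the resulting substitute for the GCD sum estimate. Theorems \ref{thm:upper} and \ref{thm:lower} are proved in Sections \ref{sec:upper} and \ref{sec:lower}, and Theorem \ref{thm:lac} in Section \ref{sec:lac}.

\section{Preparations}\label{sec:prep}

We write $e(x)=e^{2\pi ix}$ and
\[
W_N(\alpha)=\sum_{n\le N}e(x_n\alpha),\qquad X_N(\alpha)=|W_N(\alpha)|^2-N,\qquad Q_N(t,\alpha)=\sum_{1\le j\le t}|W_N(j\alpha)|^2 .
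\]
Thus $E_N=\int_0^1|W_N|^4$. Throughout, $M=2^m$ denotes a large power of 2, and
\[
k=\log M,\qquad L=\log\log M .
\]
Parseval's identity gives
\begin{equation}\label{parseval}
V(N,S,\alpha)=2S^2\sum_{j\ge1}w(jS)\,|W_N(j\alpha)|^2,\qquad w(u)=\Big(\frac{\sin\pi u}{\pi u}\Big)^2 .
\end{equation}
We have $\int_0^\infty w=1/2$ and $|w(u)|+|w'(u)|\ll(1+u)^{-2}$ for $u\ge0$.

\begin{lem}\label{lem:red}
Let $0<\delta<1/2$ and $J\ge1$. Suppose that $|Q_N(t,\alpha)-Nt|\le3\delta Nt$ for all $t\ge J$. Then for $0<S\le\delta/J$ we have
\[
V(N,S,\alpha)=NS\big(1+\mathcal O(\delta\log(1/\delta))\big).
\]
\end{lem}

\begin{proof}
Since $Q_N$ is non-decreasing in $t$, the hypothesis gives $Q_N(u/S,\alpha)=(N/S)(u+\mathcal O(\delta(1+u)))$ for all $u\ge0$. Let $U=\lceil1/\delta\rceil$, so that $w(U)=0$. By partial summation,
\[
\sum_{j\le U/S}w(jS)|W_N(j\alpha)|^2=-\int_0^Uw'(u)Q_N(u/S,\alpha)\,du=\frac NS\Big(\int_0^Uw+\mathcal O(\delta\log U)\Big).
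\]
The terms with $j>U/S$ contribute $\ll\sum_{l\ge0}(2^lU)^{-2}Q_N(2^{l+1}U/S,\alpha)\ll\delta N/S$. Now apply \eqref{parseval}.
\end{proof}

The hypothesis need only be checked on a geometric progression. Indeed, by monotonicity, if $|Q_N(t,\alpha)-Nt|\le\delta Nt$ at $t=t_0$ and at $t=(1+\delta)t_0$, then the same holds between these points with $3\delta$ in place of $\delta$.

We use two maximal inequalities. Since $(x_n)$ is increasing, the $W_N$ with $N\le M$ are partial sums of the Fourier series of $W_M$. The Carleson--Hunt inequality \cite{hunt} therefore gives
\begin{equation}\label{carleson}
\int_0^1\max_{N\le M}|W_N(\alpha)|^2\,d\alpha\ll M .
\end{equation}
The second is a form of the Rademacher--Menshov inequality.

\begin{lem}\label{lem:rm}
If $P_1,\dots,P_M$ are trigonometric polynomials with non-negative coefficients, then
\[
\Big\|\max_{N\le M}|P_1+\dots+P_N|\Big\|_2\ll k\,\|P_1+\dots+P_M\|_2 .
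\]
\end{lem}

\begin{proof}
The set $\{1,\dots,N\}$ is a disjoint union of dyadic blocks, at most one of each of $m+1$ lengths. As $\mathcal I$ runs through the blocks of a fixed length, non-negativity gives $\sum_{\mathcal I}\|\sum_{n\in\mathcal I}P_n\|_2^2\le\|\sum_{n\le M}P_n\|_2^2$. Bound the maximum over these blocks by the $\ell^2$ norm, and sum over the lengths.
\end{proof}

Finally, the minimum in \eqref{cstar} is attained at the positive root $\theta_*=1.5936\ldots$ of $(2-\theta)e^\theta=2$, and $e^{\theta_*}<5$. The quantity
\begin{equation}\label{kappa}
\int_0^1e^{\theta y}(1-\theta y)\,dy=\frac{(2-\theta)e^\theta-2}{\theta}
\end{equation}
is positive for $0<\theta<\theta_*$ and vanishes at $\theta_*$. Hence
\begin{equation}\label{thetastar}
\int_0^1e^{\theta_*y}\,dy=\theta_*c_*,\qquad\int_0^1ye^{\theta_*y}\,dy=c_* .
\end{equation}

\section{Divisors of typical multipliers}\label{sec:div}

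For a function $f$ on $\mathbb N$ let $T_jf(u)=f(u/j)$ if $j\mid u$, and $T_jf(u)=0$ otherwise. This is the effect of the substitution $\alpha\mapsto j\alpha$ on Fourier coefficients. The following lemma is a weighted, multiplicative analogue of the known bounds for the largest eigenvalue of a subgraph of the hypercube \cite{bll,ft}. We deduce it from Han's inequality \cite{han}. It is important that only the cardinality of $\Omega$ enters, and not the size of its elements.

\begin{lem}\label{lem:entropy}
Let $\Omega\subset\mathbb N$ be finite, let $\mathcal P$ be a finite set of primes $p\ge P\ge2$, and let $\sigma=\sum_{p\in\mathcal P}1/p$. Let $f,g\ge0$ be supported on $\Omega$, with $\ell^2$ norm $1$. Then
\[
\sum_{p\in\mathcal P}\sum_u\frac{f(u)g(pu)}{\sqrt p}\ll\min\Bigg\{\sqrt{\sigma\log|\Omega|},\ \sqrt{\frac{\sigma\log|\Omega|}{\log P}}+\frac{\log|\Omega|}{P^{1/4}}\Bigg\},
\]
with an absolute implied constant.
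\end{lem}

\begin{proof}
Let $U$ be a random element of $\Omega$ with law $\nu=(f^2+g^2)/2$. It is determined by its valuations $v_p(U)$. By the chain rule for the Shannon entropy $\mathrm H$, and since conditioning reduces entropy,
\begin{equation}\label{han}
\log|\Omega|\ge\mathrm H(U)\ge\sum_{p\in\mathcal P}\mathrm H\big(v_p(U)\,\big|\,(v_{p'}(U))_{p'\ne p}\big)=\sum_{p\in\mathcal P}\sum_u\nu(u)\log\frac{\nu(up^{\mathbb Z})}{\nu(u)} .
\end{equation}
Call $\{u,pu\}$ an edge if $p\in\mathcal P$ and both endpoints have positive mass. Denote the larger of these masses by $a$ and the smaller by $b$. The term in \eqref{han} which belongs to $p$ and to the lighter endpoint is at least $b\log(1+a/b)$. For each $p$, an integer lies on at most two edges. Therefore
\begin{equation}\label{edges}
\sum_{\text{edges}}b\log(1+a/b)\le2\log|\Omega|,\qquad\sum_{\text{edges}}\frac ap\le2\sigma .
\end{equation}
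The sum in the lemma is at most $2\sum_{\text{edges}}\sqrt{ab/p}$. Let $\Delta\ge1$. By Cauchy--Schwarz and \eqref{edges}, the edges with $a\ge\Delta b$ contribute $\ll(\sigma\log|\Omega|/\log(1+\Delta))^{1/2}$. The other edges contribute
\[
\ll\sqrt{\Delta/P}\sum_{\text{edges}}b\ll\sqrt{\Delta/P}\,\log|\Omega|,
\]
and there are none if $\Delta=1$. The choices $\Delta=1$ and $\Delta=\sqrt P$ give the two bounds.
\end{proof}

Fix an integer $I\ge3$; implied constants may depend on $I$ from now on. We divide the primes $11\le p\le M^5$ into classes $\mathcal P_1,\dots,\mathcal P_I$, where $\mathcal P_i$ is defined by
\[
k^{(i-1)/I}<\log p\le k^{i/I},
\]
except that for $i=I$ the upper limit is $5k$. By Mertens' theorem,
\begin{equation}\label{mertens}
\sigma_i:=\sum_{p\in\mathcal P_i}\frac1p=\frac LI+\mathcal O(1).
\end{equation}
Put $y_i=1-(i-1)/I$. Let $F$ be the completely additive function on the integers up to $M^5$ with $F(p)=y_i$ for $p\in\mathcal P_i$, and $F(p)=0$ for $p\le7$.

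\begin{lem}\label{lem:good}
Let $\ve>0$, and let $M$ be large in terms of $\ve$ and $I$. Let $r\ge0$ be a function on $\mathbb N$ whose support has at most $M^2$ elements. Then for $1\le t\le M^5$ and $\tau\ge0$,
\[
\Big\|\sum_{j\le t,\ F(j)\le\tau}T_jr\Big\|_2^2\ll t\,k^{2I+(1+\ve)\tau}\,\|r\|_2^2 .
\]
\end{lem}

\begin{proof}
Let $\Omega=\{ju:j\le t,\ r(u)>0\}$, so that $\log|\Omega|\le7k$. On $\ell^2(\Omega)$ consider the operators
\[
R_i=\mathbf 1_\Omega\sum_{p\in\mathcal P_i}p^{-1/2}T_p\quad(1\le i\le I),\qquad R_0=\mathbf 1_\Omega\sum_dd^{-1/2}T_d,
\]
where $d$ runs through the positive integers having no prime factor above $7$. Clearly $\|R_0\|\ll1$. We apply the first bound of Lemma \ref{lem:entropy} for $i=1$, and the second bound with $P=\exp(k^{(i-1)/I})$ for $i\ge2$. This gives $\|R_i\|^2\ll Lk^{y_i}$. As $y_i\ge1/I$, it follows that $\|R_i\|^2\le k^{(1+\ve)y_i}$ for large $M$.

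Say that $j$ has type $(m_1,\dots,m_I)$ if it has $m_i$ prime factors in $\mathcal P_i$, counted with multiplicity. Then $F(j)=\sum m_iy_i$. If $j\le t$ and $r(u)>0$, then $du\in\Omega$ for every divisor $d$ of $j$. Since all terms are non-negative, we have the pointwise inequality
\[
\sum_{j\le t\text{ of type }(m_1,\dots,m_I)}T_jr\le\sqrt t\,R_0R_1^{m_1}\cdots R_I^{m_I}r .
\]
If $\sum m_iy_i\le\tau$, the right-hand side has norm $\ll\sqrt t\,k^{(1+\ve)\tau/2}\|r\|_2$. There are at most $(8k)^I$ types, and the triangle inequality completes the proof.
\end{proof}

\begin{lem}\label{lem:bad}
For $1\le t\le M^5$ and $\tau\ge0$ we have
\[
\#\{j\le t:F(j)>\tau\}\ll t\,e^{-\theta_*\tau}\,k^{\theta_*c_*-1+5/I}.
\]
\end{lem}

\begin{proof}
The function $\phi=e^{\theta_*F}$ is completely multiplicative, with $1\le\phi(p)<5$, and $\phi(p)=1$ for $p\le7$. It is the Dirichlet convolution of $1$ with the non-negative multiplicative function whose value at $p^a$, $a\ge1$, is $\phi(p)^{a-1}(\phi(p)-1)$. Hence
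\[
\sum_{j\le t}\phi(j)\le t\prod_{11\le p\le M^5}\Big(1+\frac{\phi(p)-1}{p-\phi(p)}\Big)\ll t\exp\Big(\sum_{i=1}^I\sigma_i(e^{\theta_*y_i}-1)\Big).
\]
By \eqref{thetastar} we have $I^{-1}\sum_ie^{\theta_*y_i}\le\theta_*c_*+5/I$. Now use \eqref{mertens} and Markov's inequality.
\end{proof}

\section{Proof of Theorem \ref{thm:upper}}\label{sec:upper}

Theorem \ref{thm:upper} follows from Lemma \ref{lem:red} and the next proposition, applied with a slightly smaller value of $c$.

\begin{prop}\label{prop:mean}
Let $c>c_*$. For almost all $\alpha$ we have $Q_N(t,\alpha)=(1+o(1))Nt$ as $N\to\infty$, uniformly for
\[
t\ge\frac{E_{2N}}{N^2}\exp\big(c(\log\log N)^2\big).
\]
\end{prop}

\begin{proof}
Fix $0<\delta<1/2$ and $c'\in(c_*,c)$. Choose $\ve>0$ so small that
\[
\gamma:=\theta_*\Big(\frac{c'}{1+2\ve}-c_*\Big)>0,
\]
and then $I\ge\max\{3,10/\gamma\}$. Implied constants may depend on these choices. For $i\ge0$ put
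\[
t_i=\frac{E_M}{M^2}\,e^{c'L^2}(1+\delta)^i,\qquad
\mathcal A_{m,i}=\Big\{\alpha:\ \max_{N\le M}\Big|\sum_{j\le t_i}X_N(j\alpha)\Big|>\frac{\delta Mt_i}4\Big\}.
\]
We shall show that
\begin{equation}\label{summable}
\sum_{i\ge0}\meas(\mathcal A_{m,i})\ll L\,k^{-1-\gamma/2}.
\end{equation}
This is summable over $m$, because $k=m\log2$. Thus for almost all $\alpha$, all large $m$ and all $M/2<N\le M$, we have $|Q_N(t_i,\alpha)-Nt_i|\le\delta Nt_i$ for every $i\ge0$. Consequently $|Q_N(t,\alpha)-Nt|\le3\delta Nt$ for all $t\ge t_0$. Since $E_{2N}/N^2\ge E_M/M^2$, this covers the required range, and the proposition follows on letting $\delta\to0$ along a sequence.

To prove \eqref{summable}, let $r(u)$ be the number of pairs $n'<n\le M$ with $|x_n-x_{n'}|=u$. Then $\|r\|_1\le M^2$ and $\|r\|_2^2\le E_M$. We have
\[
X_N(\alpha)=2\operatorname{Re}\sum_{n'<n\le N}e(|x_n-x_{n'}|\alpha),
\]
so Lemma \ref{lem:rm} gives, for every finite set $\mathcal G\subset\mathbb N$,
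\begin{equation}\label{second}
\int_0^1\max_{N\le M}\Big|\sum_{j\in\mathcal G}X_N(j\alpha)\Big|^2d\alpha\ll k^2\Big\|\sum_{j\in\mathcal G}T_jr\Big\|_2^2 .
\end{equation}
If $t_i>M^5$, we use the trivial bound $\|\sum_{j\le t}T_jr\|_2\le\sqrt t\,\|r\|_1$. Chebyshev's inequality yields $\meas(\mathcal A_{m,i})\ll k^2M^2/t_i$, and these $i$ contribute $\mathcal O(M^{-2})$ to \eqref{summable}.

Now let $t_i\le M^5$, and define
\[
\tau_i=\frac{\log(t_iM^2/E_M)}{(1+2\ve)L}=\frac{c'L}{1+2\ve}+\frac{\beta i}L,\qquad\text{where }\beta=\frac{\log(1+\delta)}{1+2\ve}.
\]
We split the sum over $j\le t_i$ according to whether $F(j)\le\tau_i$ or not. On $\mathcal A_{m,i}$, one of the two parts exceeds $\delta Mt_i/8$ in absolute value for some $N\le M$. By \eqref{second} and Lemma \ref{lem:good}, for the first part this happens on a set of measure
\[
\ll k^{2I+2+(1+\ve)\tau_i}\,\frac{E_M}{M^2t_i}=k^{2I+2-\ve\tau_i}\ll k^{-1-\gamma/2}e^{-\ve\beta i}.
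\]
For the second part we use the first moment. By \eqref{carleson} we have $\int_0^1\max_{N\le M}|X_N(j\alpha)|\,d\alpha\ll M$ for every $j$. Hence, by Markov's inequality and Lemma \ref{lem:bad}, the measure in question is
\begin{equation}\label{first}
\ll\frac{\#\{j\le t_i:F(j)>\tau_i\}}{t_i}\ll k^{-1-\gamma+5/I}e^{-\theta_*\beta i/L}\le k^{-1-\gamma/2}e^{-\beta i/L}.
\end{equation}
Summing over $i$ gives \eqref{summable}.
\end{proof}

The ordering of the sequence was used only in \eqref{carleson}. For distinct integers in an arbitrary order one can use Lemma \ref{lem:rm} instead, at the price of a factor $k^2$ in \eqref{first}. Theorem \ref{thm:upper} then holds for $c>c_*+2/\theta_*$, and in particular for $c=3$.

\section{Proof of Theorem \ref{thm:lower}}\label{sec:lower}

Fix $0<\eta<1$. We first construct a set $A$ for which many products $aj$, with $a\in A$ and $j\le J$, coincide. Like the extremal sets of Bondarenko and Seip \cite{bs}, it is obtained by controlling the number of prime factors in each of a series of ranges.

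\begin{lem}\label{lem:table}
Let $0<c<c_*$. For all large $M$ there are finite non-empty sets $A,B\subset\mathbb N$ and an integer $\mu$ such that, with $J=\mu M^\eta/L$,
\begin{enumerate}
\item[(i)] $|A|=M^{o(1)}$ and $e^{cL^2}\le\mu\le M^{o(1)}$;
\item[(ii)] every $b\in B$ has at least $\mu$ representations $b=aj$ with $a\in A$ and $j\le J$;
\item[(iii)] $|B|\ge|A|M^\eta/k$.
\end{enumerate}
\end{lem}

\begin{proof}
In this proof $i$ runs from $2$ to $I-1$. Put $z_i=1-i/I$ and $\lambda_i=e^{\theta z_i}$. By \eqref{kappa} and \eqref{thetastar}, we can choose $\theta<\theta_*$ close to $\theta_*$, and then $I$ large, so that
\[
c_1:=\frac1I\sum_i\lambda_iz_i>c,\qquad\kappa:=\frac1I\sum_i\lambda_i(1-\log\lambda_i)>0 .
\]
Let $m_i=\lfloor k^{z_i}/L\rfloor$ and $\ell_i=\lfloor\lambda_iL/I\rfloor$. Let $\mathcal A$ consist of the squarefree integers composed of exactly $m_i$ primes from each $\mathcal P_i$, and define $\mathcal S$ in the same way with $\ell_i$ in place of $m_i$. For $a\in\mathcal A$ and $s\in\mathcal S$ we have $\log a\ll k/L$ and $\log s\ll Lk^{1-1/I}$, so both numbers are $M^{o(1)}$.

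By a \emph{pair} we mean $(a,s)\in\mathcal A\times\mathcal S$ with $a$ and $s$ coprime, and we give it the weight $1/(as)$. Removing $m_i+\ell_i\le k$ primes from $\mathcal P_i$ changes $\sigma_i$ by $o(1)$. Hence for every $a\in\mathcal A$, by \eqref{mertens} and Stirling's formula,
\begin{equation}\label{weight}
\sum_{s\in\mathcal S,\ \gcd(a,s)=1}\frac1s\ge\prod_i\frac{(\sigma_i-1)^{\ell_i}}{\ell_i!}=k^{\kappa+o(1)}.
\end{equation}
Each product $as$ arises from exactly
\[
\mu_0=\prod_i\binom{m_i+\ell_i}{\ell_i}=\exp\big((c_1+o(1))L^2\big)
\]
pairs, all of the same weight.

Call two pairs $(a,s)$ and $(a',s')$ equivalent if $as=a's'$, the numbers $a,a'$ lie in a common dyadic interval $[2^l,2^{l+1})$, and so do $s,s'$. The $\mu_0$ pairs with a given product fall into at most $k^2$ equivalence classes. So at least half of the total weight is carried by classes with at least $\mu_0/(2k^2)$ members. The sizes of these classes lie in $\mathcal O(L)$ dyadic ranges. Thus there is an integer $\mu\in[\mu_0/(4k^2),\mu_0]$ such that the classes of size in $[\mu,2\mu)$ carry a proportion $\gg1/L$ of the total weight. We call their members \emph{good} pairs. By \eqref{weight}, the good pairs have total weight at least $k^{\kappa+o(1)}\sum_{a\in\mathcal A}1/a$. It follows that there is a dyadic interval whose intersection $A$ with $\mathcal A$ is non-empty and satisfies
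\[
\sum_{(a,s)\text{ good},\ a\in A}\frac1s\ge k^{\kappa/2}|A| .
\]
Property (i) holds for these $A$ and $\mu$.

For a power of two $Z$, let $C_Z$ be the set of products $as$ of good pairs with $a\in A$ and $Z\le s<2Z$. Each element of $C_Z$ comes from exactly one class, so
\[
\sum_Z\frac{|C_Z|}Z\ge\frac{k^{\kappa/2}|A|}{2\mu}.
\]
Let $B$ be the set of all $np$, where for some $Z$ we have $n\in C_Z$ and $p$ is a prime in $(J/(4Z),J/(2Z)]$. Each of the at least $\mu$ pairs $(a,s)$ in the class belonging to $n$ gives a representation $np=a\cdot sp$ with $sp\le J$. This proves (ii). Since $p>M^{\eta/2}>n$, the product $np$ determines $p$, and hence $Z$ and $n$. By the prime number theorem,
\[
|B|\gg\frac Jk\sum_Z\frac{|C_Z|}Z\gg\frac{k^{\kappa/2}}L\cdot\frac{|A|M^\eta}k,
\]
which gives (iii).
\end{proof}

Next we attach to each $a\in A$ many translates of a three-dimensional progression, dilated by $a$. The dimension is chosen so that the GCD sum which appears in the energy is bounded. Put
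\[
h=\big\lceil(|A|M^\eta)^{1/3}\big\rceil,\qquad H=h^3\asymp|A|M^\eta,\qquad R=\Big\lfloor\frac M{|A|H}\Big\rfloor,\qquad d=3+R|A| .
\]
As $\eta<1$, we have $M/2\le R|A|H\le M$ for large $M$. For $(\xi,\varphi)\in\mathbb T^3\times\mathbb T^{R|A|}=\mathbb T^d$, where $\mathbb T=\mathbb R/\mathbb Z$, define
\[
D(\xi)=\sum_{v\in\{1,\dots,h\}^3}e(v\cdot\xi),\qquad G(\xi,\varphi)=\sum_{a\in A}\sum_{l=1}^Re(\varphi_{a,l})D(a\xi).
\]
Then $G$ is a sum of $R|A|H$ distinct characters of $\mathbb T^d$.

\begin{lem}\label{lem:model}
We have $\int_{\mathbb T^d}|G|^4\ll M^{2+\eta}$. Moreover, there is a constant $\rho>0$, independent of $M$, such that for all complex numbers $\omega_j$ the inequality
\begin{equation}\label{large}
\sum_{j\le J}|\omega_j+G(j\xi,j\varphi)|^2>\rho LJM
\end{equation}
holds on a subset of $\mathbb T^d$ of measure at least $\rho/k$.
\end{lem}

\begin{proof}
For $b,b'\in\mathbb N$ put $\Delta(b,b')=\gcd(b,b')/\max\{b,b'\}$. By orthogonality,
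\[
\int_{\mathbb T^3}|D(b\xi)|^2|D(b'\xi)|^2d\xi=\Bigg(\sum_{\substack{|u|,|u'|<h\\ bu=b'u'}}(h-|u|)(h-|u'|)\Bigg)^3\ll H^2+H^3\Delta(b,b')^3 .
\]
Given $b$ and $n$, at most $2n$ integers $b'$ have $\Delta(b,b')=1/n$. Hence $\sum_{b'}\Delta(b,b')^3\ll1$, and for every finite $C\subset\mathbb N$
\begin{equation}\label{fejer}
\int_{\mathbb T^3}\Big(\sum_{b\in C}|D(b\xi)|^2\Big)^2d\xi\ll|C|^2H^2+|C|H^3 .
\end{equation}
If $Y$ is a constant plus a linear combination of independent variables uniformly distributed on the unit circle, then expanding the fourth power shows that
\begin{equation}\label{steinhaus}
\mathbb E|Y|^4\le2(\mathbb E|Y|^2)^2 .
\end{equation}
Applying this to the integral over $\varphi$, and then \eqref{fejer} with $C=A$, we obtain
\[
\int|G|^4\ll R^2\big(|A|^2H^2+|A|H^3\big)\le M^2\big(1+H/|A|\big)\ll M^{2+\eta}.
\]

For the second assertion we may assume, by (iii), that $|B|\asymp H/k$. Let $U_b$ be the set of $\xi$ for which each coordinate of $b\xi$ is within $1/(2h)$ of an integer. It has measure $1/H$, and $|D(b\xi)|\ge(2/\pi)^3H\ge H/4$ on $U_b$. The function $\sum_{b\in B}\mathbf 1_{U_b}$ has integral $\asymp1/k$, and by \eqref{fejer} its square has integral $\ll1/k$. By Cauchy--Schwarz, $\bigcup_{b\in B}U_b$ has measure $\gg1/k$.

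Fix $b\in B$ and $\xi\in U_b$, and regard the left-hand side of \eqref{large} as a random variable $\Phi$ depending on $\varphi$. For each $j$, the variables $e(j\varphi_{a,l})$ are independent and uniform. By (ii),
\[
\mathbb E\Phi\ge R\sum_{j\le J}\sum_{a\in A}|D(aj\xi)|^2\ge\frac{\mu RH^2}{16}\gg\mu M^{1+\eta}=LJM .
\]
By \eqref{steinhaus} and Minkowski's inequality, $\mathbb E\Phi^2\le2(\mathbb E\Phi)^2$. The Paley--Zygmund inequality shows that $\Phi>\frac12\mathbb E\Phi$ with probability at least $1/8$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
We apply the two lemmas with a constant $c'\in(c,c_*)$. The sequence is built in blocks, one for each $M=2^m$ with $m\ge m_0$. Suppose that the first $N_{m-1}$ terms have been chosen, where $N_{m_0-1}=0$. For an integer $\Lambda$, substitute
\[
(\xi,\varphi)=(\Lambda\alpha,\Lambda^2\alpha,\dots,\Lambda^d\alpha)
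\]
in $G$. If $\Lambda$ is large, the result is a sum of terms $e(x\alpha)$ over $R|A|H$ distinct integers $x$, all larger than those already chosen, and its fourth moment equals $\int_{\mathbb T^d}|G|^4$. We append these integers in increasing order. The sequence then has $N_m$ terms, where $M/2\le N_m\le2M$. By the triangle inequality in $L^4$,
\[
E_{N_m}^{1/4}\ll\sum_{l\le m}2^{l(2+\eta)/4}\ll M^{(2+\eta)/4}.
\]
Since $E_N$ is non-decreasing, $E_N\ll N^{2+\eta}$ for all $N$.

It remains to choose $\Lambda$. Let $\mathcal B_m$ be the set of $\alpha$ with $Q_{N_m}(J,\alpha)>\rho LJM$. Let $\mathcal E\subset\mathbb T$ be measurable. By the Riemann--Lebesgue lemma, as $\Lambda\to\infty$ the image of Lebesgue measure on $\mathcal E$ under $\alpha\mapsto(\alpha,\Lambda\alpha,\dots,\Lambda^d\alpha)$ converges weakly to Lebesgue measure on $\mathcal E\times\mathbb T^d$. With $\omega_j=W_{N_{m-1}}(j\alpha)$, condition \eqref{large} defines an open set of points $(\alpha,\xi,\varphi)$. Hence Lemma \ref{lem:model} gives
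\[
\meas(\mathcal E\cap\mathcal B_m)\ge\frac\rho{2k}\meas(\mathcal E)
\]
for all large $\Lambda$. We choose $\Lambda$ so that this holds for each of the finitely many sets $\mathcal E=\mathbb T\setminus\bigcup_{l\le n<m}\mathcal B_n$ with $m_0\le l\le m$. For every $l\ge m_0$ we then have
\[
\meas\Big(\mathbb T\setminus\bigcup_{m\ge l}\mathcal B_m\Big)\le\prod_{m\ge l}\Big(1-\frac\rho{2m\log2}\Big)=0 .
\]
Thus almost every $\alpha$ lies in infinitely many $\mathcal B_m$.

Let $\alpha\in\mathcal B_m$, $N=N_m$ and $S=1/(2J)$. Since $w\ge4/\pi^2$ on $[0,1/2]$, formula \eqref{parseval} gives
\[
V(N,S,\alpha)\gg S^2LJM\gg NS\log\log N .
\]
On the other hand, $S\le LM^{-\eta}e^{-c'L^2}\le N^{-\eta}\exp(-c(\log\log N)^2)$ for large $m$. This proves the theorem.
\end{proof}

\section{Lacunary sequences and geometric progressions}\label{sec:lac}

Assume now that $x_{n+1}/x_n\ge q>1$; constants may depend on $q$. If $u=x_n-x_{n'}>0$, then $u\le x_n\le qu/(q-1)$. So each $u\ne0$ has $\mathcal O(1)$ representations as a difference, and $E_N\ll N^2$. Proposition \ref{prop:mean} therefore covers $t\ge e^{2L^2}$ for $M/2<N\le M$.

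For smaller $t$ we use the classical approximation of lacunary block sums by martingale differences, as in \cite{philipp}. We need Freedman's inequality \cite{freedman}. It states that if a real martingale starts at $0$, has increments bounded by $b$ in absolute value, and has conditional variances with sum at most $v$, then its absolute value reaches $a$ with probability at most $2\exp(-a^2/(2v+2ab))$.

\begin{lem}\label{lem:mart}
There is a constant $\rho=\rho(q)>0$ with the following property. Let $0<\delta<1$, let $1\le s\le t\le e^{3L^2}$ be integers, and let $d=t-s+1$. Then for large $M$,
\[
\meas\Big\{\alpha:\ \max_{N\le M}\Big|\sum_{j=s}^tX_N(j\alpha)\Big|>\delta Md\Big\}\ll_\delta\exp\Big(-\frac{\rho\delta^2d}{\log(2t/s)}\Big)+M^{-1/2}.
\]
\end{lem}

\begin{proof}
Let $v_n=(e(jx_n\alpha))_{s\le j\le t}\in\mathbb C^d$. The sum to be estimated equals $\|v_1+\dots+v_N\|^2-Nd$. Let $R\asymp k$ be the least integer with $q^R\ge M^{20}$, and note that $d,t,R=M^{o(1)}$. For $0\le i\le M/R$ put
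\[
B_i=\sum_{iR<n\le(i+1)R}v_n,\qquad Y_i=B_0+\dots+B_i,
\]
and for $i\ge2$ put $D_i=\operatorname{Re}\langle Y_{i-2},B_i\rangle$. Then
\begin{equation}\label{decomp}
\|Y_i\|^2-(i+1)Rd=\Sigma_i+2\sum_{2\le l\le i}D_l,
\end{equation}
where $\Sigma_i$ is the sum of $\langle v_n,v_{n'}\rangle$ over distinct $n,n'\le(i+1)R$ in the same or in adjacent blocks. There are $\mathcal O(MR)$ such pairs, and each difference $x_n-x_{n'}$ occurs $\mathcal O(1)$ times. Lemma \ref{lem:rm}, applied for each $j$ separately, gives $\|\max_i|\Sigma_i|\|_2\ll dk\sqrt{MR}$. Thus
\begin{equation}\label{near}
\max_i|\Sigma_i|\le\delta Md/10
\end{equation}
outside a set of measure $\ll_\delta M^{-1/2}$.

For $i\ge2$, let $\mathcal F_i$ be generated by the dyadic intervals whose length lies in $(M^{10}/(2x_{iR}),M^{10}/x_{iR}]$. If $n\le(i-1)R$, then $v_n$ varies by at most $M^{-10+o(1)}$ on each atom of $\mathcal F_i$. If $n>iR$, then $\|\mathbb E[v_n|\mathcal F_i]\|\le M^{-10+o(1)}$. It follows that
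\[
\mathbb E[D_i|\mathcal F_{i+2}]-\mathbb E[D_i|\mathcal F_i]=D_i+\mathcal O(M^{-6}).
\]
Let $\chi_i$ be the indicator of the union of those atoms of $\mathcal F_i$ which contain a point with $\|Y_{i-2}\|^2\le3Md$, and put
\[
\widetilde D_i=\chi_i\big(\mathbb E[D_i|\mathcal F_{i+2}]-\mathbb E[D_i|\mathcal F_i]\big).
\]
The $\widetilde D_i$ with $i$ of a fixed parity are martingale differences, and $|\widetilde D_i|\ll\sqrt M\,dR$.

To bound their conditional variances, consider an atom of $\mathcal F_i$ with $\chi_i=1$. On it, $D_i=\operatorname{Re}\langle y,B_i\rangle+\mathcal O(M^{-6})$ for a fixed vector $y$ with $\|y\|^2\le3Md$. Split the indices of the block into residue classes modulo the least integer $r$ with $q^r\ge2t/s$. Within a class, the frequencies $jx_n$ with $s\le j\le t$ differ from one another by at least $x_{iR}$. The corresponding exponentials therefore have inner products $\mathcal O(M^{-10})$ with respect to normalized measure on the atom. By Cauchy--Schwarz over the $r\ll\log(2t/s)$ classes,
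\[
\mathbb E[\widetilde D_i^2|\mathcal F_i]\ll rR\|y\|^2+M^{-12}\ll MdR\log(2t/s).
\]
The sum of the conditional variances is thus $\ll M^2d\log(2t/s)$. We apply Freedman's inequality with $a=\delta Md/20$; the term $ab\ll M^{3/2}d^2R$ is of smaller order. Outside a set of measure $4\exp(-\rho\delta^2d/\log(2t/s))$, both martingales stay below $\delta Md/20$ in absolute value.

Suppose that this bound and \eqref{near} hold at $\alpha$. If $\chi_l(\alpha)=1$ for all $2\le l\le i$, then \eqref{decomp} gives
\begin{equation}\label{induct}
\big|\|Y_i\|^2-(i+1)Rd\big|\le\delta Md/2,
\end{equation}
and this in turn implies $\chi_{i+2}(\alpha)=1$. By induction, \eqref{induct} holds for all $i$. Finally, passing from the end of a block to an index $N$ within it changes the expression by $\mathcal O(\sqrt M\,dR)=o(Md)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lac}]
(a) Fix $0<\delta<1/2$ and let $J=CL\log L$. If $C$ is large in terms of $\delta$ and $q$, then Lemma \ref{lem:mart} with $s=1$ shows that for each $J\le t\le e^{3L^2}$ we have
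\[
|Q_N(t,\alpha)-Nt|\le\delta Nt\qquad\text{for all }M/2<N\le M,
\]
outside a set of measure $\ll_\delta k^{-2}$. We use this for the $\mathcal O_\delta(L^2)$ values $t=J(1+\delta)^i$ in that range. By the Borel--Cantelli lemma and Proposition \ref{prop:mean}, the hypothesis of Lemma \ref{lem:red} holds for almost all $\alpha$ and all large $N$. Since $\ve_N\to0$, the range of $S$ in the theorem is eventually contained in $(0,\delta/J]$. Letting $\delta\to0$ along a sequence proves (a).

(b) Put $T=L\log L/\gamma$, so that $ST\to1$ uniformly for $M/2<N\le M$. Fix a large integer $U$, and apply Lemma \ref{lem:mart} to each of the intervals $lT/U<j\le(l+1)T/U$ with $1\le l<U^2$. Here $t/s\le2$ and $d\sim T/U$, so the exceptional measures are summable over $m$ for every fixed $\delta$. Hence, for almost all $\alpha$, the sum of $|W_N(j\alpha)|^2$ over each of these intervals is $(1+o(1))NT/U$. As $w$ has bounded variation and $\int_{1/U}^Uw=1/2-\mathcal O(1/U)$, the terms with $j>T/U$ contribute at least $(1-\mathcal O(1/U))NS$ to \eqref{parseval} for all large $N$.

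Of the terms with $j\le T/U$ we keep only the powers $j=g^i$. Their number is $(1+o(1))\log L/\log g$, and they satisfy $w(jS)\ge1-\mathcal O(1/U)$. Since $x_n=g^n$, we have $W_N(g^i\alpha)=W_N(\alpha)+\mathcal O(i)$. The law of the iterated logarithm of Erd\H os and G\'al \cite{eg} states that
\[
\limsup_{N\to\infty}\frac{|W_N(\alpha)|^2}{N\log\log N}=1\qquad\text{for almost all }\alpha .
\]
So for infinitely many $N$ these terms contribute at least
\[
\big(1-\mathcal O(1/U)\big)\,2S^2\,\frac{\log L}{\log g}\,NL=\big(1-\mathcal O(1/U)\big)\frac{2\gamma}{\log g}\,NS .
\]
Adding the two contributions and letting $U\to\infty$ proves (b).
\end{proof}

\begin{thebibliography}{99}

\bibitem{ahm} C.~Aistleitner, S.~H\"ormann, and M.~Manskova. On the asymptotic behavior of the number variance of random points on the unit torus. arXiv:2610.11687, 2026.

\bibitem{all} C.~Aistleitner, G.~Larcher, and M.~Lewko. Additive energy and the Hausdorff dimension of the exceptional set in metric pair correlation problems. With an appendix by J.~Bourgain. \emph{Israel J. Math.}, 222, 2017.

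\bibitem{ay} C.~Aistleitner and N.~Yesha. Almost sure asymptotics for the number variance of dilations of integer sequences. arXiv:2504.00708, 2025.

\bibitem{bw} T.~F. Bloom and A.~Walker. GCD sums and sum-product estimates. \emph{Israel J. Math.}, 235, 2020.

\bibitem{bll} B.~Bollob\'as, J.~Lee, and S.~Letzter. Eigenvalues of subgraphs of the cube. \emph{European J. Combin.}, 70, 2018.

\bibitem{bs} A.~Bondarenko and K.~Seip. Large greatest common divisor sums and extreme values of the Riemann zeta function. \emph{Duke Math. J.}, 166, 2017.

\bibitem{dlbt} R.~de~la Bret\`eche and G.~Tenenbaum. Sommes de G\'al et applications. \emph{Proc. Lond. Math. Soc.}, 119, 2019.

\bibitem{eg} P.~Erd\H os and I.~S. G\'al. On the law of the iterated logarithm. I, II. \emph{Indag. Math.}, 17, 1955.

\bibitem{ford} K.~Ford. The distribution of integers with a divisor in a given interval. \emph{Ann. of Math.}, 168, 2008.

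\bibitem{freedman} D.~A. Freedman. On tail probabilities for martingales. \emph{Ann. Probab.}, 3, 1975.

\bibitem{ft} J.~Friedman and J.-P. Tillich. Generalized Alon--Boppana theorems and error-correcting codes. \emph{SIAM J. Discrete Math.}, 19, 2005.

\bibitem{han} T.~S. Han. Nonnegative entropy measures of multivariate symmetric correlations. \emph{Inform. and Control}, 36, 1978.

\bibitem{hunt} R.~A. Hunt. On the convergence of Fourier series. In \emph{Orthogonal Expansions and their Continuous Analogues}. Southern Illinois Univ. Press, 1968.

\bibitem{ly} Z.~Li and N.~Yesha. On the number variance of sequences with small additive energy. \emph{J. Number Theory}, 265, 2024.

\bibitem{philipp} W.~Philipp and W.~Stout. Almost sure invariance principles for partial sums of weakly dependent random variables. \emph{Mem. Amer. Math. Soc.}, 161, 1975.

\bibitem{rs} Z.~Rudnick and P.~Sarnak. The pair correlation function of fractional parts of polynomials. \emph{Comm. Math. Phys.}, 194, 1998.

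\end{thebibliography}

\end{document}
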